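\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{corB}{Corollary \ref{ineqs}}
\newtheorem*{thmC}{Theorem \ref{hull}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cone}{cone}
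\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Superadditivity of Ehrhart $h^*$-decompositions for rational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Braun, and Vindas-Mel\'endez showed that the $h^*$-polynomial of a rational $d$-polytope with denominator $q$, suitably normalized, splits as $a(z)+z^\ell b(z)$ with $a(z)$ and $b(z)$ palindromic and nonnegative. We prove that the coefficients of both $a(z)$ and $a(z)+z^\ell b(z)$ always satisfy $f_1+\cdots+f_i\le f_{j+1}+\cdots+f_{j+i}$ for $i+j<qd$. This sharpens the rational Hibi and Stanley inequalities and yields a rational form of Hibi's Lower Bound Theorem. For lattice polytopes it strengthens the inequalities for $a(z)$ that Stapledon derived from additive number theory. We show that our inequalities determine the closed convex hull of the vectors $a(z)$ of lattice $d$-polytopes for $d\le 8$, but not for large $d$. We also disprove two inequalities conjectured by Stapledon in dimension~$7$.
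\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a rational polytope of dimension $d\ge1$ with \emph{denominator} $q$, the least positive integer for which $qP$ has integral vertices. The \emph{$h^*$-polynomial} $h^*(z)=\sum_n h^*_nz^n$ of $P$ and its \emph{boundary $h^*$-polynomial} $a(z)$ are defined by
\[
1+\sum_{t\ge1}|tP\cap\Z^d|\,z^t=\frac{h^*(z)}{(1-z^q)^{d+1}}
\qquad\text{and}\qquad
1+\sum_{t\ge1}|\partial(tP)\cap\Z^d|\,z^t=\frac{a(z)}{(1-z^q)^{d}}\,.
\]
Let $\ell$ be the least positive integer such that $\ell P$ has an interior lattice point. Then $s:=\deg h^*(z)$ equals $q(d+1)-\ell$. Extending work of Betke--McMullen~\cite{BM} and Stapledon~\cite{Sta09} on lattice polytopes, Beck, Braun, and Vindas-Mel\'endez~\cite[Theorems 4.4 and 4.7]{BBV} proved that
\begin{equation}\label{ab}
c(z):=\frac{1-z^\ell}{1-z^q}\,h^*(z)=a(z)+z^\ell b(z)\,,
\end{equation}
where $a(z)=z^{qd}a(1/z)$ and $b(z)=z^{qd-\ell}b(1/z)$ are polynomials with nonnegative coefficients. We use the normalization of Bajo and Beck~\cite{BB}, who identified $a(z)$ with the boundary $h^*$-polynomial; the polynomials called $a(z)$ and $b(z)$ in~\cite{BBV} are ours times $1+z+\cdots+z^{q-1}$. From their nonnegativity, \cite[Theorem 4.8]{BBV} deduces rational versions of the inequalities of Hibi~\cite{Hib90} and Stanley~\cite{Sta91}:
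\begin{equation}\label{old}
h^*_0+\cdots+h^*_n\ge h^*_{q(d+1)-1}+\cdots+h^*_{q(d+1)-n}
\qquad\text{and}\qquad
h^*_s+\cdots+h^*_{s-i}\ge h^*_0+\cdots+h^*_i\,.
\end{equation}

Our first main result replaces nonnegativity by a family of lower bounds. Call $f(z)=\sum_nf_nz^n$ \emph{superadditive below $D$} if
\begin{equation}\label{super}
f_1+\cdots+f_i\le f_{j+1}+\cdots+f_{j+i}\qquad\text{for all } i,j\ge0\text{ with } i+j<D\,.
\end{equation}

\begin{thmA}
For every rational $d$-polytope with denominator $q$, both $a(z)$ and $a(z)+z^\ell b(z)$ are superadditive below $qd$.
\end{thmA}

For each $q$ and $d$ there is a polytope attaining equality in all these inequalities at once, and the range $i+j<qd$ cannot be enlarged in general (Example~\ref{sharp}). For the $h^*$-vector we obtain the following.

\begin{corB}
Let $P$ be a rational $d$-polytope with denominator $q$.
\begin{enumerate}
\item For $q\le n<qd$,
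\[
h^*_0+\cdots+h^*_n\ge h^*_{q(d+1)-1}+\cdots+h^*_{q(d+1)-n}+\sum_{t=1}^q|\partial(tP)\cap\Z^d|-d\,.
\]
\item If $\ell\le q$, then $h^*_{s-1}+\cdots+h^*_{s-i}\ge h^*_1+\cdots+h^*_i$ for $1\le i<s$.
\item If $\ell=1$, then $h^*_q\le h^*_n$ for $q\le n<qd$.
\item If $q=\ell=1$, then $h^*(z)$ is superadditive below $d$.
\end{enumerate}
\end{corB}

Part (1) improves the first inequality in \eqref{old} by a positive term, and part (2) improves the second by $h^*_s-1$. For $q=1$ both are due to Stapledon~\cite{Sta09,Sta16}. Part (3) is Hibi's Lower Bound Theorem~\cite{Hib94} when $q=1$, and for $d=q=2$ it is equivalent to an inequality of Hamm, Hofscheier, and Kasprzyk~\cite{HHK}.

Theorem~\ref{main} is, to our knowledge, new already for lattice polytopes. Stanley~\cite{Sta91} proved that $h^*(z)$ is superadditive below $s$ for polytopes with the integer decomposition property, and Hofscheier, Katth\"an, and Nill~\cite{HKN} extended this to spanning lattice polytopes. Higashitani~\cite{Hig} obtained inequalities of this kind for simplices of prime volume. Without such hypotheses the statement for $h^*(z)$ is false, as the example $h^*(z)=1+2z+z^2+2z^3$ in~\cite{HKN} shows. Our theorem needs no hypothesis, and it concerns $h^*(z)$ itself when $q=\ell=1$; it does not contain the theorem of~\cite{HKN} when $\ell>1$.

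For arbitrary lattice polytopes, the strongest inequalities we know of are those that Stapledon~\cite{Sta16} derived from the Kemperman--Scherk theorem. They include some cases of \eqref{super}, such as $a_1+a_2\le a_3+a_4$, but in general they carry extra terms on the right. Theorem~\ref{main} removes these terms and implies all of his inequalities for $a(z)$ \cite[Theorem 1.5]{Sta16}. We do not recover all of his inequalities involving $b(z)$. He also conjectured two further inequalities in dimension $7$, and Proposition~\ref{counter} gives a counterexample to both.

It is natural to ask whether superadditivity accounts for \emph{all} linear inequalities on $a(z)$. Let $\cH_d\subset\R^{d+1}$ be the closed convex hull of the boundary $h^*$-vectors of lattice $d$-polytopes. Let $\cS_d$ be the polyhedron of vectors $(a_0,\dots,a_d)$ that are superadditive below $d$ and satisfy $a_t=a_{d-t}$ and $1=a_0\le a_1$. Our second main result answers the question in low and in high dimensions.

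\begin{thmC}
For $d\ge2$ we have $\cH_d\subseteq\cS_d$. Equality holds for $d\le8$ and fails for $d\ge 50000$.
\end{thmC}

We have not optimized the second bound, and the dimensions in between remain open.

The proof of Theorem~\ref{main} combines two earlier ideas: reading superadditivity off the Hilbert function of a finite set of points~\cite{Sta91,HKN}, and applying addition theorems to box points~\cite{Sta16}. We place the box points of all facets of a boundary triangulation in a single algebra, and apply a linear Kneser theorem to that algebra.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:algebra} constructs the algebra. Theorem~\ref{main} and Corollary~\ref{ineqs} are proved in Section~\ref{sec:super}. Section~\ref{sec:apps} treats lattice polytopes and contains the proof of Theorem~\ref{hull}.

\section{Set-Up and Notation}\label{sec:setup}

Let $\cone(P)\subset\R^{d+1}$ be the cone over $P\times\{1\}$, and call the last coordinate $u(\bm)$ of a point $\bm$ its \emph{height}. Fix a lattice point $\bp$ of height $\ell$ in the interior of $\cone(P)$. Since $\ell$ is minimal, $\bp$ is primitive.

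Let $V$ be the vertex set of $P$, and let $T$ be a triangulation of $\partial P$ obtained by pulling the vertices. We view $T$ as a simplicial complex on $V$ that includes the empty face. It is isomorphic to the boundary complex of a simplicial $d$-polytope. The letter $\sigma$ always denotes a facet of $T$.

The \emph{star} of $\Omega\in T$ is the complex $\{\Phi:\Phi\cup\Omega\in T\}$. Its face ring is Cohen--Macaulay, with Hilbert series $h(\Omega;z)/(1-z)^d$, where $h(\Omega;z)=\sum_kh_k(\Omega)z^k$ is the $h$-polynomial of the link of $\Omega$ (see~\cite{Green}). The value $h(\Omega;1)$ is the number of facets containing $\Omega$. The polynomial $h(\Omega;z)$ has degree $d-|\Omega|$ and is palindromic and unimodal~\cite{Sta80}; this is used only in Section~\ref{sec:hull}.

For $v\in V$ put $\br_v:=(qv,q)\in\Z^{d+1}$. Each $\bm\in\cone(P)$ has a unique expression
\[
\bm=\lambda(\bm)\,\bp+\sum_{v\in V}\lambda_v(\bm)\,\br_v
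\]
with nonnegative coefficients such that $\Omega(\bm):=\{v:\lambda_v(\bm)>0\}$ is a face of $T$. The point $\bm$ lies on the boundary of $\cone(P)$ exactly when $\lambda(\bm)=0$. A \emph{box point} is a lattice point of $\cone(P)$ all of whose coefficients are less than $1$. Let $\cB$ be the set of box points, and let $\cB^\partial$ be the set of those on the boundary. Because $\bp$ is primitive, a box point $\bg$ is determined by the numbers $\lambda_v(\bg)$. In particular, $\Omega(\bg)\neq\varnothing$ unless $\bg=\mathbf 0$.

Taking integer parts of the coefficients shows that the lattice points of $\cone(P)$ are the sums
\begin{equation}\label{split}
\bm=\bg+\mu\,\bp+\sum_{v}\mu_v\br_v\,,\qquad \bg\in\cB,\quad \mu,\mu_v\in\Z_{\ge0},\quad \Omega(\bg)\cup\{v:\mu_v>0\}\in T,
\end{equation}
each occurring once. The boundary points are those with $\bg\in\cB^\partial$ and $\mu=0$. Summing $z^{u(\bm)}$ gives the formulas of \cite[Section 4]{BBV}:
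\begin{equation}\label{decomp}
c(z)=\sum_{\bg\in\cB}z^{u(\bg)}h(\Omega(\bg);z^q)
\qquad\text{and}\qquad
a(z)=\sum_{\bg\in\cB^\partial}z^{u(\bg)}h(\Omega(\bg);z^q)\,.
\end{equation}
Solving \eqref{ab} for its two palindromic parts gives
\begin{equation}\label{explicit}
a(z)=\frac{h^*(z)-z^{q(d+1)}h^*(1/z)}{1-z^q}
\qquad\text{and}\qquad
b(z)=\frac{z^sh^*(1/z)-h^*(z)}{1-z^q}\,.
\end{equation}

For subspaces $L$ and $M$ of an algebra, $LM$ denotes the span of all products of an element of $L$ and an element of $M$.

\section{An Algebra of Box Points}\label{sec:algebra}

\subsection{One Point for Each Facet}
Choose vectors $\theta_v\in\C^d$, $v\in V$, any $d$ of which are linearly independent. For $\bt\in\C^d$ and a facet $\sigma$, let $\xi_\sigma=\xi_\sigma(\bt)\in\C^V$ be the unique vector supported in $\sigma$ with $\sum_v\xi_{\sigma,v}\theta_v=\bt$.

\begin{lemma}\label{generic}
One can choose $\bt$ so that the following hold.
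\begin{enumerate}
\item $\xi_{\sigma,v}\ne0$ whenever $v\in\sigma$.
\item If a polynomial on $\C^V$ of degree less than $d$ takes only the values $0$ and $1$ at the points $\xi_\sigma$, then it takes the same value at all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$ any $\bt\neq0$ works, so let $d\ge2$. Orient $T$, and let $[\sigma]$ be the determinant of the vectors $\theta_v$, $v\in\sigma$, listed in positive order. Define the rational function
\[
\kappa_\sigma(\bt):=\frac{1}{[\sigma]\prod_{v\in\sigma}\xi_{\sigma,v}(\bt)}\,.
\]
For a ridge $\tau=\{v_1,\dots,v_{d-1}\}$ of $T$, let $H_\tau$ be the hyperplane on which $\delta_\tau(\bt):=\det(\theta_{v_1},\dots,\theta_{v_{d-1}},\bt)$ vanishes. Distinct ridges give distinct hyperplanes, because two ridges together contain at least $d$ vertices.

If $\sigma=\tau\cup\{w\}$, then $[\sigma]\,\xi_{\sigma,w}=\pm\delta_\tau$ by Cramer's rule, and the two facets containing $\tau$ give opposite signs. Hence $\kappa_\sigma$ has a simple pole along $H_\tau$ for each ridge $\tau\subset\sigma$, and no other poles.

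We first recall a localization identity (compare~\cite{Bri}): for every polynomial $f$ on $\C^V$ of degree less than $d$,
\begin{equation}\label{residue}
\sum_\sigma\kappa_\sigma(\bt)\,f(\xi_\sigma(\bt))=0\,.
\end{equation}
We may assume that $f$ is homogeneous. Only the two facets $\sigma,\sigma'\supset\tau$ can contribute a pole along $H_\tau$, and their terms add up to
\[
\pm\frac1{\delta_\tau}\left(\frac{f(\xi_\sigma)}{\prod_{v\in\tau}\xi_{\sigma,v}}-\frac{f(\xi_{\sigma'})}{\prod_{v\in\tau}\xi_{\sigma',v}}\right).
\]
Since $\xi_\sigma=\xi_{\sigma'}$ on $H_\tau$, this pole cancels. Thus the left side of \eqref{residue} is a polynomial in $\bt$. It is homogeneous of negative degree, so it is zero.

Now let $\mathcal F$ be a nonempty proper subset of the facets. Some ridge lies in exactly one member of $\mathcal F$, so $\sum_{\sigma\in\mathcal F}\kappa_\sigma$ has a pole and is not identically zero. Choose $\bt$ outside all the $H_\tau$ and outside the zero sets of these finitely many sums. Then (1) holds, and (2) follows from \eqref{residue}.
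\end{proof}

We fix such a $\bt$ from now on.

\subsection{Functions Attached to Lattice Points}
For a facet $\sigma$, let $X_\sigma$ be the set of group homomorphisms $\chi\colon\Z^{d+1}\to\C^\times$ with
\[
\chi(\bp)=1\qquad\text{and}\qquad\chi(\br_v)=\xi_{\sigma,v}\quad\text{for }v\in\sigma.
\]
These $d+1$ lattice vectors are linearly independent, so $X_\sigma$ is a coset of the character group of the finite group $G_\sigma:=\Z^{d+1}/\langle\bp,\br_v:v\in\sigma\rangle$. Let $X$ be the disjoint union of the $X_\sigma$, and let $A:=\C^X$ be the algebra of functions on $X$.

For a lattice point $\bm\in\cone(P)$, define $x^{\bm}\in A$ at $\chi\in X_\sigma$ by
\[
x^{\bm}(\chi):=\begin{cases}\chi(\bm)&\text{if }\Omega(\bm)\subseteq\sigma,\\0&\text{otherwise.}\end{cases}
\]
Then $x^{\mathbf 0}=x^{\bp}=1$, and
\begin{equation}\label{mult}
x^{\bm}x^{\bm'}=\begin{cases}x^{\bm+\bm'}&\text{if }\Omega(\bm)\cup\Omega(\bm')\in T,\\0&\text{otherwise.}\end{cases}
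\end{equation}
In the first case the coefficients $\lambda$ and $\lambda_v$ of $\bm$ and $\bm'$ add. This is the multiplication rule of the deformed group ring of Borisov, Chen, and Smith~\cite{BCS}.

Let $U_n$ be the span of the $x^{\bm}$ with $u(\bm)\le n$. Let $U_n^\partial$ be the span of those among them with $\bm$ on the boundary of $\cone(P)$. By \eqref{mult},
\begin{equation}\label{filter}
U_iU_j\subseteq U_{i+j}\qquad\text{and}\qquad U^\partial_iU^\partial_j\subseteq U^\partial_{i+j}\,.
\end{equation}

Let $A_{\mathbf 0}\subseteq A$ consist of the functions that are constant on each $X_\sigma$, and put $A_{\bg}:=x^{\bg}A_{\mathbf 0}$ for $\bg\in\cB$. The function $y_v:=x^{\br_v}$ takes the value $\xi_{\sigma,v}$ on $X_\sigma$, so it lies in $A_{\mathbf 0}$. Let $F_k\subseteq A_{\mathbf 0}$ be the space of polynomials of degree at most $k$ in the $y_v$, with $F_k=0$ for $k<0$.

\begin{prop}\label{structure}
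\leavevmode
\begin{enumerate}
\item We have $A=\bigoplus_{\bg\in\cB}A_{\bg}$. This is a grading of the algebra $A$ by the group $(\R/\Z)^V$, in which the summands $A_{\bg}$ have the pairwise distinct degrees $(\lambda_v(\bg))_{v\in V}$.
\item We have $U_n=\bigoplus_{\bg\in\cB}x^{\bg}F_{\lfloor(n-u(\bg))/q\rfloor}$, and $U^\partial_n$ is the same sum taken over $\cB^\partial$.
\item We have $\dim U_n=c_0+\cdots+c_n$ and $\dim U^\partial_n=a_0+\cdots+a_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The box points $\bg$ with $\Omega(\bg)\subseteq\sigma$ represent each class of $G_\sigma$ exactly once. By the orthogonality of characters, the corresponding functions $x^{\bg}$ restrict to a basis of $\C^{X_\sigma}$. The functions of all other box points vanish on $X_\sigma$. This gives the direct sum in (1).

For $\bm$ as in \eqref{split} we have
\[
x^{\bm}=x^{\bg}\prod_vy_v^{\mu_v}\qquad\text{and}\qquad u(\bm)=u(\bg)+\mu\ell+q\sum_v\mu_v\,.
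\]
Hence $x^{\bm}$ lies in the summand of degree $(\lambda_v(\bm))_v$ modulo $\Z^V$, and \eqref{mult} shows that the direct sum is a grading. Conversely, every product $x^{\bg}\prod_vy_v^{\mu_v}$ is either zero or equal to $x^{\bm}$ for $\bm=\bg+\sum_v\mu_v\br_v$. Together these facts prove (2).

By (2) and \eqref{decomp}, part (3) follows once we show that
\[
\dim x^{\bg}F_k=h_0(\Omega)+\cdots+h_k(\Omega)\,,\qquad\text{where }\Omega=\Omega(\bg).
\]
The function $x^{\bg}$ is nowhere zero on $X_\sigma$ if $\sigma\supseteq\Omega$, and it vanishes on the other $X_\sigma$. So $x^{\bg}F_k$ is isomorphic to the space of functions on $Y:=\{\xi_\sigma:\sigma\supseteq\Omega\}$ given by polynomials of degree at most $k$. The set $Y$ consists of $h(\Omega;1)$ distinct points, by Lemma~\ref{generic}(1).

Let $R$ be the face ring of the star of $\Omega$, in the variables $y_v$. Evaluation gives a surjection $R\to\C^Y$. The $d$ coordinates of $\sum_vy_v\theta_v$ form a linear system of parameters for $R$, because the $\theta_v$ are independent on each facet \cite[Lemma III.2.4]{Green}. Since $R$ is Cohen--Macaulay, it is free over the polynomial ring in these parameters, with a homogeneous basis that has $h_k(\Omega)$ elements of degree $k$.

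On $Y$ the parameters are constant, equal to the coordinates of $\bt$. Therefore the basis elements of degree at most $k$ span the image of $R_0\oplus\cdots\oplus R_k$ in $\C^Y$. In particular, all $h(\Omega;1)=|Y|$ basis elements together span $\C^Y$, so their images are linearly independent. The dimension formula follows.
\end{proof}

\section{Superadditivity of the Decomposition}\label{sec:super}

\subsection{A Kneser Inequality}
The next lemma is a case of the Kneser theorem of Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}, which adapts a theorem of Hou, Leung, and Xiang~\cite{HLX}. For completeness we include a proof by their method.

\begin{lemma}\label{kneser}
Let $X$ be a finite set, and let $L,M\subseteq\C^X$ be subspaces containing $1$. If the only functions $f$ with $f\cdot LM\subseteq LM$ are the constants, then $\dim LM\ge\dim L+\dim M-1$.
\end{lemma}

\begin{proof}
Suppose that $\dim LM\le\dim L+\dim M-2$, and fix a unit $w_0\in L$. Call a pair of subspaces $(L',M')$ \emph{admissible} if
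\[
w_0M\subseteq L',\qquad 1\in M',\qquad L'M'\subseteq LM,\qquad \dim L'+\dim M'=\dim L+\dim M.
\]
For a unit $w\in L'$, replacing $(L',M')$ by $(L'+wM',\,M'\cap w^{-1}L')$ preserves the sum of the dimensions and does not enlarge the product. So this operation preserves admissibility. Applied to $(L,M)$ with $w=w_0$, it produces an admissible pair.

Take an admissible pair with $\dim M'$ minimal. Then $wM'\subseteq L'$ for every unit $w\in L'$. Since $L'$ contains a unit, it is spanned by its units, and so $L'M'\subseteq L'$. Moreover $L'\subseteq LM$ forces $\dim M'\ge2$. Hence the algebra generated by $M'$ contains an idempotent $e\ne0,1$, and $ew_0M\subseteq eL'\subseteq L'\subseteq LM$.

Thus $L$ is covered by finitely many subspaces: the proper subspaces $\{w\in L:w(x)=0\}$ for $x\in X$, and the subspaces $\{w\in L:ewM\subseteq LM\}$ for idempotents $e\neq0,1$. One of the latter must equal $L$. Then $e\cdot LM\subseteq LM$, a contradiction.
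\end{proof}

The hypothesis of Lemma~\ref{kneser} can be checked in degree zero of our grading.

\begin{lemma}\label{stabilizer}
Let $W\subseteq A$ be a graded subspace with $1\in W$ and $W\cap A_{\mathbf 0}\subseteq F_{d-1}$. Then $S:=\{f\in A:fW\subseteq W\}$ consists of the constants.
\end{lemma}

\begin{proof}
The set $S$ is a subalgebra of $A$, and $S\subseteq W$ because $1\in W$. It is also graded. Indeed, if $f\in S$ and $w\in W$ is homogeneous, then the homogeneous components of $fw$ are the products of $w$ with the components of $f$, and these lie in $W$.

Like every subalgebra of $\C^X$, the algebra $S\cap A_{\mathbf 0}$ is spanned by functions with values in $\{0,1\}$. These lie in $F_{d-1}$, so they are constant by Lemma~\ref{generic}(2). Hence $S\cap A_{\mathbf 0}=\C$.

Suppose that $0\ne f\in S\cap A_{\bg}$ with $\bg\ne\mathbf 0$. The numbers $\lambda_v(\bg)$ are rational, so some positive power of $f$ lies in $S\cap A_{\mathbf 0}$ and is therefore a nonzero constant. But $\Omega(\bg)\neq\varnothing$, so some facet $\sigma$ does not contain $\Omega(\bg)$, and $f$ vanishes on $X_\sigma$. This is a contradiction.
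\end{proof}

\begin{theorem}\label{main}
For every rational $d$-polytope with denominator $q$, both $a(z)$ and $a(z)+z^\ell b(z)$ are superadditive below $qd$.
\end{theorem}

\begin{proof}
Let $i,j\ge0$ with $i+j<qd$, and put $W:=U_iU_j$. By Proposition~\ref{structure}, $U_i$ and $U_j$ are graded and contain $1$, so the same is true of $W$. By \eqref{filter} and Proposition~\ref{structure}(2),
\[
W\cap A_{\mathbf 0}\subseteq U_{i+j}\cap A_{\mathbf 0}=F_{\lfloor(i+j)/q\rfloor}\subseteq F_{d-1}\,.
\]
Lemmas~\ref{stabilizer} and~\ref{kneser} now give
\[
\dim U_{i+j}\ge\dim W\ge\dim U_i+\dim U_j-1\,.
\]
By Proposition~\ref{structure}(3) and $c_0=1$, this is \eqref{super} for $c(z)$. The same argument with $U^\partial$ in place of $U$ proves \eqref{super} for $a(z)$.
\end{proof}

\begin{example}\label{sharp}
Let $P=\conv\{\be_1/q,\dots,\be_d/q,\,-\be_1-\cdots-\be_d\}$ and $\bp=(\mathbf 0,1)$. The box points are $k(-1,\dots,-1,1)$ for $0\le k<q$, and all lie on the boundary. By \eqref{decomp},
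\[
a(z)=c(z)=\sum_{k=0}^dz^{qk}+(z+\cdots+z^{q-1})\sum_{k=0}^{d-1}z^{qk}=1+z+\cdots+z^{qd}.
\]
So every inequality of Theorem~\ref{main} is an equality. On the other hand, the cube $[-1,1]^d$ with $d\ge2$ has $a(z)=c(z)$ and $a_1=3^d-1-d>1=a_d$. Hence \eqref{super} can fail when $i+j=qd$.
\end{example}

\subsection{Sharpened Hibi and Stanley Inequalities}

\begin{corollary}\label{ineqs}
Let $P$ be a rational $d$-polytope with denominator $q$.
\begin{enumerate}
\item For $q\le n<qd$,
\[
h^*_0+\cdots+h^*_n\ge h^*_{q(d+1)-1}+\cdots+h^*_{q(d+1)-n}+\sum_{t=1}^q|\partial(tP)\cap\Z^d|-d\,.
\]
\item If $\ell\le q$, then $h^*_{s-1}+\cdots+h^*_{s-i}\ge h^*_1+\cdots+h^*_i$ for $1\le i<s$.
\item If $\ell=1$, then $h^*_q\le h^*_n$ for $q\le n<qd$.
\item If $q=\ell=1$, then $h^*(z)$ is superadditive below $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Coefficients with negative index are zero. By \eqref{explicit} and Theorem~\ref{main},
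\[
\sum_{t=0}^nh^*_t-\sum_{t=1}^nh^*_{q(d+1)-t}=a_{n-q+1}+\cdots+a_n\ge a_1+\cdots+a_q\,.
\]
The definition of $a(z)$ gives $a_t=|\partial(tP)\cap\Z^d|$ for $1\le t<q$ and $a_q=|\partial(qP)\cap\Z^d|-d$. This proves (1).

For (2), note that $z^{qd}c(1/z)-c(z)=(1-z^\ell)b(z)$. Applying Theorem~\ref{main} with $(i,j)=(n,qd-1-n)$ gives, for any $\ell$ and for $0\le n<qd$,
\[
b_{n-\ell+1}+\cdots+b_n=\sum_{t=0}^n(c_{qd-t}-c_t)\ge c_{qd}-c_0=h^*_s-1\,.
\]
Now let $\ell\le q$ and $1\le i<s$, and take $n=\min\{i,qd-1\}$. Then $i-q\le n-\ell$ and $n\le i$. By \eqref{explicit} and the nonnegativity of $b(z)$,
\[
\sum_{t=0}^i(h^*_{s-t}-h^*_t)=b_{i-q+1}+\cdots+b_i\ge b_{n-\ell+1}+\cdots+b_n\ge h^*_s-1\,.
\]
Cancelling the term with $t=0$ gives (2).

If $\ell=1$, then $h^*_n=c_{n-q+1}+\cdots+c_n$, so (3) is the case $(i,j)=(q,n-q)$ of Theorem~\ref{main}. In (4) we have $h^*(z)=c(z)$.
\end{proof}

The example $h^*(z)=1+2z+z^2+2z^3$ from~\cite{HKN}, which has $q=1$ and $\ell=3$, shows that the hypotheses on $\ell$ in (2)--(4) cannot be dropped.

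\section{Applications}\label{sec:apps}

Throughout this section $q=1$.

\subsection{Stapledon's Inequalities and Conjectures}
Let $0\le r\le r'$ and $d\ge2r'+r+7$. Theorem 1.5 of \cite{Sta16} states that
\begin{equation}\label{stap}
\Bigl(\sum_{k=0}^{r+r'}\omega_k-r\Bigr)a_1+a_2+\cdots+a_{r+2}\le a_{r'+3}+\sum_{k=0}^{r+r'}\omega_k\,a_{r'+4+k}
\end{equation}
for nonnegative weights $\omega_k$ that satisfy $\omega_0,\dots,\omega_r\ge1$ and three further families of lower bounds.

These further bounds are unnecessary. With $\omega_0=\cdots=\omega_r=1$ and all other weights zero, \eqref{stap} is the case $(i,j)=(r+2,r'+2)$ of Theorem~\ref{main}. Larger weights are then handled by adding multiples of the inequalities $a_1\le a_t$.

The gain is strict already for $d=10$. The vector $(1,1,1,5,2,2,2,5,1,1,1)$ satisfies $a_1\le a_t$ for $1\le t\le 9$ and all the inequalities of \cite[Theorem 1.5]{Sta16}. It violates $a_1+a_2+a_3\le a_4+a_5+a_6$.

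For $7$-dimensional lattice polytopes with an interior lattice point, Stapledon \cite[Figure 3]{Sta16} conjectured that
\begin{equation}\label{conj}
2h^*_1+3h^*_2+2h^*_3\le2h^*_4+4h^*_5+h^*_6
\qquad\text{and}\qquad
4h^*_1+7h^*_2+2h^*_3\le4h^*_4+6h^*_5+3h^*_6\,.
\end{equation}

\begin{prop}\label{counter}
Let $\bv=-(4,1,1,1,1,1,0)$ and $\bw=-(9,2,2,2,2,2,1)$. The polytope $P=\conv\{\be_1,\dots,\be_7,\bv,\bw\}$ contains the origin in its interior and has $h^*$-vector $(1,2,5,5,4,4,4,1)$. In particular, both inequalities in \eqref{conj} are false.
\end{prop}

\begin{proof}
The integer relations among the nine points are generated by
\[
\be_1+\be_7+\bw-2\bv=\mathbf 0\qquad\text{and}\qquad4\be_1+\bv+\be_2+\cdots+\be_6=\mathbf 0.
\]
The first plus three times the second has positive coefficients, so the origin is an interior point. The unique affine dependence is $6\be_1+10\be_7+10\bw=21\bv+\be_2+\cdots+\be_6$. Hence $P$ is simplicial, and each facet omits one of $\be_1,\be_7,\bw$ and one of $\bv,\be_2,\dots,\be_6$. It follows that $h(\varnothing;z)=(1+z+z^2)(1+z+\cdots+z^5)$.

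Up to sign, the determinant of the vertices of a facet is the $2\times2$ minor of the two relations at the omitted points. Its absolute value is $9$ when $\be_1$ and $\bv$ are omitted, and $1$ otherwise. For the exceptional facet we have
\[
-\be_1=\tfrac19(2\be_2+\cdots+2\be_6+\be_7+\bw).
\]
Take $\bp=(\mathbf 0,1)$, and write $\{x\}$ for the fractional part of $x$. There are eight nonzero box points $\bg$, and for each of them $\Omega(\bg)$ is the whole exceptional facet. Their heights $\lceil5\{2k/9\}+2\{k/9\}\rceil$, for $k=1,\dots,8$, are $2,3,4,6,2,3,5,6$. By \eqref{decomp},
\[
h^*(z)=(1+z+z^2)(1+z+\cdots+z^5)+2z^2+2z^3+z^4+z^5+2z^6,
\]
as claimed. The inequalities \eqref{conj} now read $29\le28$ and $53\le52$.
\end{proof}

\subsection{The Convex Hull of the Boundary $h^*$-Vectors}\label{sec:hull}
To see that $\cH_d\neq\cS_d$ for large $d$, we need an inequality of a different kind. It says that $a(z)$ can have nearly maximal variance only if its initial coefficients carry some weight.

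\begin{lemma}\label{variance}
Let $d\ge100$, and let $G$ be a finite subgroup of $(\R/\Z)^d$. Write its elements as $g\in[0,1)^d$, and let $\nu(g)$ be the number of zero coordinates of $g$. Choose $g\in G$ uniformly, then an integer $k$ with $0\le k\le\nu(g)/2$ by any random rule, and then $Y$ uniformly in $\{k,\dots,\nu(g)-k\}$. The random variable $Z:=g_1+\cdots+g_d+Y$ satisfies
\begin{equation}\label{var}
12\,\E\bigl(Z-\tfrac d2\bigr)^2\le d^2-3d+3d^3\Pr(Z<60)\,.
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $Q$. Since $0\le Z\le d$, we have $Q\le3d^2$. Put $\psi(x)=x-\frac12$ for $0<x<1$, and $\psi(0)=0$. Then
\begin{equation}\label{cond}
12\,\E\Bigl[\bigl(Z-\tfrac d2\bigr)^2\Bigm|g,k\Bigr]=12\Bigl(\sum_i\psi(g_i)\Bigr)^2+(\nu(g)-2k+1)^2-1\,.
\end{equation}
Define $\phi(0)=(0,1)$ and $\phi(x)=(\sqrt{12}\,\psi(x),0)$ for $0<x<1$, and let $K_{ij}:=\E\langle\phi(g_i),\phi(g_j)\rangle$. The right side of \eqref{cond} is at most $|\sum_i\phi(g_i)|^2+2d$, so
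\[
Q\le\sum_{i,j}K_{ij}+2d\,.
\]

Each coordinate $g\mapsto g_i$ is a character of $G$. If it has order $n$, then $K_{ii}=1-2/n+2/n^2\le1$. Hence $K_{ij}\le1$ for all $i$ and $j$.

If coordinates $i$ and $j$ are different characters, then $g_i-g_j$ is uniform on a nontrivial subgroup of $\R/\Z$. So with probability at least $\frac13$ it has distance at least $\frac14$ from $\Z$, and in that event $|\phi(g_i)-\phi(g_j)|^2\ge\frac34$. Therefore $K_{ij}\le1-\frac12\cdot\frac13\cdot\frac34=\frac78$.

Let $\chi$ be a character that occurs most often among the coordinates, say $d-r$ times, and let $n$ be its order.

\textbf{Case: $r\ge40$.} At least $dr$ ordered pairs of coordinates are different characters. Hence $Q\le d^2-dr/8+2d\le d^2-3d$.

\textbf{Case: $r<40$ and $2\le n\le d/20$.} There are $(d-r)^2\ge d^2/4$ ordered pairs with $K_{ij}\le1-1/n$. Hence $Q\le d^2-5d+2d=d^2-3d$.

\textbf{Case: $r<40$ and $n>d/20$.} The event $0<\chi(g)\le20/d$ has probability $\lfloor20n/d\rfloor/n\ge10/d$, and it implies $Z\le20+r<60$. So the right side of \eqref{var} exceeds $3d^2$.

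\textbf{Case: $r<40$ and $n=1$.} We prove \eqref{var} conditionally on $g$ and $k$. If $k\le20$, then the value $\sum_ig_i+k<60$ has probability at least $1/(d+1)$, and the right side of \eqref{var} again exceeds $3d^2$. If $k\ge21$, then \eqref{cond} is at most $12\cdot20^2+(d-41)^2\le d^2-3d$.
\end{proof}

\begin{corollary}\label{extra}
Every lattice polytope of dimension $d\ge100$ satisfies
\[
\sum_{t=0}^d\Bigl(12\bigl(t-\tfrac d2\bigr)^2-d^2+3d\Bigr)a_t\le3d^3(a_0+\cdots+a_{59})\,.
\]
\end{corollary}

\begin{proof}
A point $\bg\in\cB^\partial$ satisfies $\Omega(\bg)\subseteq\sigma$ for exactly $h(\Omega(\bg);1)$ facets $\sigma$. So \eqref{decomp} can be written as
\[
a(z)=\sum_\sigma\ \sum_{\bg\in\cB^\partial,\ \Omega(\bg)\subseteq\sigma}z^{u(\bg)}\,\frac{h(\Omega(\bg);z)}{h(\Omega(\bg);1)}\,.
\]
For fixed $\sigma$, the vectors $g=(\lambda_v(\bg))_{v\in\sigma}$ in the inner sum form a finite subgroup $G$ of $(\R/\Z)^d$, and $u(\bg)=\sum_ig_i$. The polynomial $h(\Omega(\bg);z)$ is palindromic and unimodal of degree $\nu(g)$. It is therefore a nonnegative combination of the polynomials $z^k+\cdots+z^{\nu(g)-k}$. Thus each inner sum equals $|G|\,\E z^Z$ for a random variable $Z$ as in Lemma~\ref{variance}. Multiply \eqref{var} by $|G|$ and sum over $\sigma$.
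\end{proof}

\begin{theorem}\label{hull}
For $d\ge2$ we have $\cH_d\subseteq\cS_d$. Equality holds for $d\le8$ and fails for $d\ge50000$.
\end{theorem}

\begin{proof}
The inclusion follows from Theorem~\ref{main} and $a_1=|\partial P\cap\Z^d|-d\ge1$. We identify vectors with polynomials. The point $\mathbf 1:=1+z+\cdots+z^d$ comes from the unimodular simplex and satisfies every defining inequality of $\cS_d$ with equality. So $\cS_d$ is the translate by $\mathbf 1$ of its recession cone.

Let $d\le8$. It suffices to show that this cone is generated by recession directions of $\cH_d$. Let $\rho$ lie in the cone. After subtracting $\rho_1(z+\cdots+z^{d-1})$ we may assume $\rho_0=\rho_1=0$. Then $\rho$ is palindromic and nonnegative, and $\rho_2\le\rho_3+\rho_4$ if $d\in\{7,8\}$. Hence the cone is generated by the polynomials in the following table.
\begin{center}
\begin{tabular}{||c l l||}
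\hline
$d$ & generators & $(m_1,\dots,m_p)$\\
\hline\hline
any & $z+\cdots+z^{d-1}$ & $(d-1)$\\ \hline
$4$ & $z^2$ & $(1,1)$\\ \hline
$5$ & $z^2+z^3$ & $(1,2)$\\ \hline
$6$ & $z^3$;\quad $z^2+z^4$ & $(1,1,1)$;\quad $(2,2)$\\ \hline
$7$ & $z^3+z^4$;\quad $2z^2+z^3+z^4+2z^5$ & $(1,1,2)$;\quad $(2,3)$\\ \hline
$8$ & $z^4$;\quad $z^3+z^5$ & $(1,1,1,1)$;\quad $(1,2,2)$\\
 & $z^2+z^4+z^6$;\quad $z^2+z^3+z^5+z^6$ & $(3,3)$;\quad $(2,4)$\\ \hline
\end{tabular}
\end{center}

Each tuple in the last column satisfies $m_1+\cdots+m_p=d-p$. Let $\bw=(1,\dots,1,-m_1,\dots,-m_p)\in\Z^d$, let $n>d$ be prime, and consider $\conv\{\mathbf 0,\be_1,\dots,\be_d\}$ with respect to the lattice $\Z^d+\Z\,\bw/n$. The coordinates of $\bw$ sum to zero and are nonzero modulo $n$. So this simplex has $n-1$ nonzero boundary box points $\bg$, each with $\Omega(\bg)=\{\be_1,\dots,\be_d\}$. By \eqref{decomp},
\[
a(z)=\mathbf 1+\sum_{k=1}^{n-1}z^{\lceil m_1k/n\rceil+\cdots+\lceil m_pk/n\rceil}\,.
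\]
As $n\to\infty$, the quotient $a(z)/n$ tends to $\int_0^1z^{\lceil m_1x\rceil+\cdots+\lceil m_px\rceil}\,dx$. In each case this is a positive multiple of the corresponding generator. Hence every generator is a recession direction of $\cH_d$, and $\cH_d=\cS_d$.

Now let $d\ge50000$ and put
\[
\rho(z):=60z^{60}+z^{61}+\cdots+z^{d-61}+60z^{d-60}.
\]
The partial sum $\rho_1+\cdots+\rho_t$ equals $0$ for $t<60$, equals $t$ for $60\le t<d-60$, and equals $d-1$ for $t\ge d-60$. It follows that $\rho$ is superadditive below $d$. Hence $\mathbf 1+N\rho\in\cS_d$ for all $N\ge0$.

At $\rho$, the right side of Corollary~\ref{extra} is zero. At $z+\cdots+z^{d-1}$, the left side equals $d(d-1)$. We obtain $\rho$ from this polynomial by moving the exponents $t$ and $d-t$ to $60$ and $d-60$, for $t=1,\dots,59$. Each move lowers the left side by at most $12(60-t)d$. So the left side at $\rho$ is at least $d(d-1)-42480\,d>0$. Thus $\mathbf 1+N\rho\notin\cH_d$ for large $N$.
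\end{proof}

For $d\le8$ the inequalities defining $\cS_d$ already follow from~\cite{Sta09,Sta16}, and related completeness results for balanced inequalities and reflexive polytopes of dimension at most $7$ appear in~\cite{Sta16}. We do not know the smallest $d$ with $\cH_d\ne\cS_d$. The first open case is $d=9$, where we do not know whether $2z^2+z^3+z^4+z^5+z^6+2z^7$ is a recession direction of $\cH_9$.

\end{document}
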